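\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title[Conformal measures and a maximum principle]{Conformal measures on locally compact spaces from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} This note gives a short proof of Thomsen's theorem that a cofinal, non-compact local homeomorphism has a $\phi$-conformal measure whenever the pressure of $-\phi$ is non-positive. The measure is obtained from a maximum principle for the Ruelle operator and one application of the Hahn--Banach theorem. No approximating measures are used, and zero pressure needs no separate treatment. The same argument gives a necessary and sufficient condition for existence.
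\end{abstract}

\maketitle

\section{Introduction}

Since the work of Patterson, \cite{P}, and of Denker and Urba\'nski, \cite{DU}, the usual way to find a conformal measure has been to put weights on an orbit, normalise, and pass to a limit. On a non-compact space the limit may well be an infinite measure. Such measures matter for operator algebras, because they correspond to the gauge invariant KMS weights on the $C^*$-algebra of the dynamical system, \cite{Th1}, and a general existence theorem for them was obtained by K. Thomsen in \cite{Th2}.

His theorem concerns a local homeomorphism $\sigma$ of a locally compact second countable Hausdorff space $X$. The pair $(X,\sigma)$ is called \emph{cofinal} if every non-empty open set $U$ satisfies
\begin{equation}\label{cofinal}
\bigcup_{i,j \geq 0} \sigma^{-i}\left(\sigma^j(U)\right) = X,
\end{equation}
and \emph{non-compact} if the forward orbit $\bigcup_{j \geq 0}\sigma^j(U)$ of such a set never has compact closure. Theorem 4.4 in \cite{Th2} says that when both conditions hold, every continuous $\phi : X \to \mathbb R$ with pressure $\mathbb P(-\phi) \leq 0$ has a $\phi$-conformal measure. Our purpose is to give a simpler proof of this.

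Let $L$ be the Ruelle operator of $-\phi$. The proof in \cite{Th2} starts from an estimate obtained by matching and counting pre-images. For negative pressure, a diagonal argument then extracts a limit from the ratios $\sum_n L^nf(x_k)/\sum_n L^nh(x_k)$, where $x_k$ tends to infinity. Zero pressure is reached by a second diagonal argument, applied to the potentials $\phi + 1/n$, and for this the first estimate must be uniform in $n$. Limits of the same ratios are used for transient Markov shifts by Cyr, \cite{Cy}, and by Shwartz, \cite{Sh}.

We use duality instead. A conformal measure is a non-zero positive functional on $C_c(X)$ which annihilates all functions of the form $Lg-g$. For a cofinal system the Hahn--Banach theorem provides one, unless some $Lg-g$ is non-negative and non-zero. That possibility is excluded by the maximum principle
$$
g \in C_c(X), \quad Lg \geq g \quad \Longrightarrow \quad g = 0,
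$$
which has a proof of a few lines: the bound on the pressure forces $L$ to fix the positive part of $g$, and then $\{g \neq 0\}$ is a forward invariant open set with compact closure. What is given up, in comparison with \cite{Th2}, is a formula for the measure.

The duality step follows a classical pattern. It is the one behind Dixmier's criterion for invariant means, \cite{Di}, and Rosenblatt's translate property, \cite{Ro}; see also \cite{Mo1}. The link between maximum principles and positive solutions is familiar from elliptic equations, \cite{BNV}. Related existence problems have recently been treated for stationary Radon measures in \cite{AHPTZ}, by means of Green functions, and for eigenfunctionals on ordered vector spaces in \cite{Mo2}. None of these results is needed below. Apart from elementary topology and integration, we rely only on the Hahn--Banach theorem and the Riesz representation theorem.

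The proof is complete with Theorem \ref{main}, and what comes after it is supplementary. We show there that a conformal measure exists exactly when the pointwise pressure is non-positive on a dense set, and that non-compactness can be dropped when the pressure is zero. We also recover the results of \cite{Th2} on conformal measures for Markov shifts and on dissipativity.

\section{Conformal measures}

Fix a locally compact second countable Hausdorff space $X$, a local homeomorphism $\sigma : X \to X$ and a continuous function $\phi : X \to \mathbb R$. A Borel measure on $X$ is called \emph{regular} when it is finite on compact sets; inner and outer regularity are then automatic.

\begin{defn} A \emph{$\phi$-conformal measure} is a non-zero regular Borel measure $m$ on $X$ such that
\begin{equation}\label{conf}
m(\sigma(A)) = \int_A e^{\phi} \, dm
\end{equation}
whenever $\sigma$ is injective on the Borel set $A$.
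\end{defn}

We write $C_c(X)$ for the real continuous functions of compact support, and $C_c(X)^+$ for those that are non-negative and \emph{not identically zero}. The Ruelle operator $L = L_{-\phi}$ is given by
$$
Lf(x) = \sum_{y \in \sigma^{-1}(x)} e^{-\phi(y)} f(y).
$$
If $f$ is supported in an open set $U$ on which $\sigma$ is injective, $Lf$ is the function $(e^{-\phi}f)\circ(\sigma|_U)^{-1}$ extended by zero. A partition of unity therefore shows that $L$ maps $C_c(X)$ into itself. It is linear and order preserving, and
\begin{equation}\label{support}
\{Lf > 0\} = \sigma\left(\{f > 0\}\right) \quad \text{when } f \geq 0.
\end{equation}
The next lemma is standard and goes back to Denker, Urba\'nski and Renault, cf. Lemma 2.2 in \cite{Th2}.

\begin{lemma}\label{dual} A non-zero regular Borel measure $m$ is $\phi$-conformal if and only if
\begin{equation}\label{inv}
\int_X Lf \, dm = \int_X f \, dm
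\end{equation}
for all $f \in C_c(X)$. In that case \eqref{inv} holds for all non-negative Borel functions $f$.
\end{lemma}
\begin{proof} Choose a countable Borel partition $X = \bigsqcup_i X_i$ such that each $X_i$ lies in an open set $U_i$ on which $\sigma$ is injective. The two sides of \eqref{conf} define regular measures on $U_i$. When $g \in C_c(U_i)$, the identity \eqref{inv} for $f = e^{\phi}g$ says that they give $g$ the same integral. So if \eqref{inv} holds on $C_c(X)$ the two measures agree on $U_i$, and \eqref{conf} follows by summing over the sets $A \cap X_i$.

Conversely, \eqref{conf} gives \eqref{inv} for $f = e^{\phi}1_A$ when $A \subseteq X_i$ is Borel. Linearity and monotone convergence extend it to all non-negative Borel functions, and hence to $C_c(X)$.
\end{proof}

\section{The pressure of a cofinal local homeomorphism}

Cofinality enters through the following inequality, which takes the place of Lemma 3.1 in \cite{Th2}.

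\begin{lemma}\label{dom} Let $(X,\sigma)$ be cofinal, $f \in C_c(X)$ and $v \in C_c(X)^+$. There are integers $0 \leq N < M$ and a number $C > 0$ such that
\begin{equation}\label{domeq}
L^N f \ \leq \ C \sum_{j=0}^{M-1} L^j v .
\end{equation}
\end{lemma}
\begin{proof} Put $U = \{v > 0\}$ and $W = \bigcup_{j \geq 0} \sigma^j(U)$. The open sets $\sigma^{-i}(W)$ increase with $i$ and cover $X$, so the compact set $K = \sigma^N(\supp f)$ lies in $W$ for some $N$. It then lies in $\bigcup_{j < M}\sigma^j(U)$ for some $M > N$. By \eqref{support} the sum in \eqref{domeq} is strictly positive on $K$, while $L^Nf$ vanishes off $K$. Any sufficiently large $C$ will do.
\end{proof}

For a cofinal system we define, as in \cite{Th2},
$$
\mathbb P_x(-\phi) = \limsup_{n \to \infty} \frac{1}{n} \log L^nf(x), \qquad \mathbb P(-\phi) = \sup_{x \in X} \mathbb P_x(-\phi),
$$
where $f \in C_c(X)^+$ and $\log 0 = -\infty$. The choice of $f$ does not matter: applying $L^n$ to \eqref{domeq} shows that the value obtained from $f$ is at most the value obtained from $v$, and the two functions can be interchanged. The extended real number $\mathbb P(-\phi)$ is the \emph{pressure} of $-\phi$.

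\section{Existence of conformal measures}

\begin{lemma}\label{growth} Let $(X,\sigma)$ be cofinal and $\mathbb P(-\phi) \leq 0$. If $u \in C_c(X)$ and $0 \leq u \leq Lu$, then $Lu = u$.
\end{lemma}
\begin{proof} If not, both $u$ and $v = Lu - u$ are in $C_c(X)^+$. Apply Lemma \ref{dom} to them. The sum telescopes, and we get
$$
u \ \leq \ L^Nu \ \leq \ C\left(L^Mu - u\right).
$$
Thus $L^Mu \geq (1 + C^{-1})u$, and by iteration $L^{kM}u \geq (1+C^{-1})^ku$ for all $k$. Hence $\mathbb P_x(-\phi) > 0$ wherever $u(x) > 0$, a contradiction.
\end{proof}

\begin{lemma}[Maximum principle]\label{max} Let $(X,\sigma)$ be cofinal and non-compact, and let $\mathbb P(-\phi) \leq 0$. If $g \in C_c(X)$ and $Lg \geq g$, then $g = 0$.
\end{lemma}
\begin{proof} The function $g^+ = \max\{g,0\}$ satisfies $Lg^+ \geq \max\{Lg, 0\} \geq g^+$, so $Lg^+ = g^+$ by Lemma \ref{growth}. Consequently
$$
L|g| = 2g^+ - Lg \leq 2g^+ - g = |g| .
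$$
By \eqref{support}, $\sigma$ maps the open set $\{g \neq 0\}$ into itself. This set has compact closure, so it is empty by non-compactness.
\end{proof}

Consider the subspace
$$
B = \left\{ Lg - g : \ g \in C_c(X) \right\} .
$$
By telescoping, it contains $L^jf - f$ for all $f \in C_c(X)$ and $j \geq 0$.

\begin{lemma}\label{HB} Let $(X,\sigma)$ be cofinal and suppose that $B \cap C_c(X)^+ = \emptyset$. For every $h \in C_c(X)^+$ there is a $\phi$-conformal measure $m$ with $\int_X h \, dm = 1$.
\end{lemma}
\begin{proof} For $f \in C_c(X)$, put
$$
p(f) = \inf\left\{ c \geq 0 : \ f \leq ch + b \ \text{ for some } b \in B \right\}.
$$
This is finite, because \eqref{domeq} with $v = h$ gives $f \leq CMh + b$ for some $b \in B$. Clearly $p$ is sublinear, and it vanishes on $B$ and on the non-positive functions. Moreover $p(h) = 1$, since $h \leq ch + b$ with $c < 1$ would put $b$ in $C_c(X)^+$.

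By the Hahn--Banach theorem, the functional $th \mapsto t$ on $\mathbb Rh$ extends to a linear functional $\ell \leq p$ on $C_c(X)$. Then $\ell(f) \leq 0$ when $f \leq 0$, and $\ell(\pm b) \leq 0$ when $b \in B$. In other words, $\ell$ is positive and $\ell \circ L = \ell$. By the Riesz representation theorem $\ell$ is integration against a regular Borel measure $m$. We have $\int_X h \, dm = 1$, and $m$ is $\phi$-conformal by Lemma \ref{dual}.
\end{proof}

\begin{thm}[Thomsen]\label{main} Let $(X,\sigma)$ be cofinal and non-compact, and let $\mathbb P(-\phi) \leq 0$. For every $h \in C_c(X)^+$ there is a $\phi$-conformal measure $m$ with $\int_X h \, dm = 1$.
\end{thm}
\begin{proof} Lemma \ref{max} shows that $B \cap C_c(X)^+ = \emptyset$, so Lemma \ref{HB} applies.
\end{proof}

\subsection{The role of the assumptions}

The argument gives somewhat more than the theorem.

\begin{prop}\label{more} Let $(X,\sigma)$ be cofinal.
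\begin{enumerate}
\item[a)] Every $\phi$-conformal measure $m$ is positive on non-empty open sets, and $\mathbb P_x(-\phi) \leq 0$ for $m$-almost all $x$.
\item[b)] If $(X,\sigma)$ is non-compact, a $\phi$-conformal measure exists if and only if $\{x : \mathbb P_x(-\phi) \leq 0\}$ is dense in $X$.
\item[c)] If $\mathbb P(-\phi) = 0$, a $\phi$-conformal measure exists, whether or not $(X,\sigma)$ is non-compact.
\end{enumerate}
\end{prop}
\begin{proof} a) Let $v \in C_c(X)^+$, and choose $f \in C_c(X)$ with $\int_X f \, dm > 0$. Integration of \eqref{domeq} gives $\int_X f \, dm \leq CM\int_X v \, dm$, which proves the first assertion. For the second, note that $\sum_{n \geq 1} n^{-2}L^nv$ is integrable by \eqref{inv}, and hence finite almost everywhere.

b) Necessity follows from a). The pressure entered the proof of Theorem \ref{main} only in Lemma \ref{growth}, where the contradiction was that $\mathbb P_x(-\phi) > 0$ on the non-empty open set $\{u > 0\}$. So density is sufficient.

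c) Suppose that $v = Lg - g \in C_c(X)^+$ for some $g \in C_c(X)$. As in the first line of the proof of Lemma \ref{max} we have $Lg^+ = g^+$. The non-negative function $w = g^+ - g$ therefore satisfies $w - Lw = v$. In particular $w \neq 0$ and $L^nw$ decreases with $n$. By Lemma \ref{dom},
$$
L^Mw \ \leq \ L^Nw \ \leq \ C\left(w - L^Mw\right).
$$
With $\theta = C/(1+C)$ it follows that $L^nw \leq \theta^{\lfloor n/M \rfloor}w$ for all $n$. Then $\mathbb P(-\phi) \leq M^{-1}\log\theta < 0$, contrary to assumption. Hence Lemma \ref{HB} applies.
\end{proof}

\subsection{Cofinal Markov shifts}

Let $G$ be a countable directed graph in which every vertex emits at least one, but only finitely many, edges. We assume that $G$ is \emph{cofinal}: given a vertex and an infinite path, some finite path leads from the former to a vertex on the latter. Let $X$ be the space of infinite paths and $\sigma$ the left shift. We write $s(\mu)$ for the initial vertex of a path $\mu$ and, when $\mu$ is finite, $r(\mu)$ for its terminal vertex and $Z(\mu)$ for the cylinder of infinite paths beginning with $\mu$. The cylinders form a base of compact open sets, and the sets $[a] = \{x \in X : s(x) = a\}$, where $a$ is a vertex, form a compact open partition of $X$. When $\mu$ has length $n$ we have $\sigma^n(Z(\mu)) = [r(\mu)]$, and it follows that $(X,\sigma)$ is cofinal.

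Let $NW_G$ be the set of vertices that lie on a loop. Cofinality, applied to periodic paths, shows that every vertex leads to every vertex of $NW_G$. In particular a path cannot leave $NW_G$, so the open set $Y = \bigcup_{a \in NW_G}[a]$ satisfies $\sigma(Y) \subseteq Y$.

Put $\phi_n = \sum_{j=0}^{n-1}\phi\circ\sigma^j$, and let $\var_k(\phi)$ be the supremum of $|\phi(x)-\phi(y)|$ over all $x,y$ with the same first $k$ edges. \emph{Bowen's condition} on $NW_G$ asks for a constant $D$ such that, for all $n$, $|\phi_n(x) - \phi_n(y)| \leq D$ whenever $x,y \in Y$ have the same first $n$ edges. The following is Theorem 4.6 in \cite{Th2}, except that Bowen's condition is now assumed only for uniqueness.

\begin{thm}\label{shift} Let $G$ be as above and suppose that $\var_k(\phi) \to 0$ as $k \to \infty$.
\begin{enumerate}
\item[1)] If $NW_G$ is empty, a $\phi$-conformal measure exists.
\item[2)] If $NW_G$ is finite and non-empty, a $\phi$-conformal measure exists if and only if $\mathbb P(-\phi) = 0$. Under Bowen's condition on $NW_G$, any two are proportional.
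\item[3)] If $NW_G$ is infinite, a $\phi$-conformal measure exists if and only if $\mathbb P(-\phi) \leq 0$.
\end{enumerate}
\end{thm}
\begin{proof} \emph{Existence.} In cases 1) and 3) the forward orbit of any cylinder meets infinitely many of the sets $[a]$, so $(X,\sigma)$ is non-compact. In case 1) we also have $L^n1_{[s(x)]}(x) = 0$ for all $x$ and all $n \geq 1$, whence $\mathbb P(-\phi) = -\infty$. Theorem \ref{main} therefore covers 1) and 3), and Proposition \ref{more} c) covers 2).

\emph{Necessity.} We use the usual distortion estimate, as in Lemma 4.5 of \cite{Th2}. Let $m$ be $\phi$-conformal, let $a \in NW_G$ and put $f = 1_{[a]}$. Given $\epsilon > 0$, choose $k \geq 1$ with $\var_k(\phi) \leq \epsilon$. The number $L^nf(x)$ is the sum of $e^{-\phi_n(\mu x)}$ over the paths $\mu$ of length $n$ from $a$ to $s(x)$. Hence
\begin{equation}\label{dist}
L^nf(x) \leq e^{n\epsilon}L^nf(y)
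\end{equation}
when $x$ and $y$ lie in the same cylinder $Z$ of length $k$. Integration over $y \in Z$ gives $m(Z)L^nf(x) \leq e^{n\epsilon}m([a])$. Since $m(Z) > 0$, we get $\mathbb P(-\phi) \leq \epsilon$.

In case 2) the set $Y$ is compact, and there is a finite set $F$ which meets every cylinder of length $k$ in $Y$. As $L^nf$ vanishes off $Y$, \eqref{dist} gives
$$
0 < m([a]) = \int_Y L^nf \, dm \leq m(Y)e^{n\epsilon}\max_{y \in F}L^nf(y)
$$
for all $n$, so that $\mathbb P(-\phi) \geq -\epsilon$. Now let $\epsilon \to 0$.

\emph{Uniqueness in 2).} Let $m$ and $m'$ be $\phi$-conformal. For a path $\mu$ of length $n$ starting in $NW_G$, \eqref{inv} gives $m(Z(\mu)) = \int_{[r(\mu)]}e^{-\phi_n(\mu x)}\,dm(x)$, and likewise for $m'$. By Bowen's condition,
$$
m(Z(\mu)) \geq c\,m'(Z(\mu)), \quad \text{where } c = e^{-D}\min_{a \in NW_G}\frac{m([a])}{m'([a])} > 0.
$$
Open subsets of $Y$ are countable disjoint unions of cylinders, so $m \geq cm'$ on $Y$ by regularity. The increasing open sets $\sigma^{-i}(Y)$ cover $X$ by \eqref{cofinal}, so every $f \in C_c(X)^+$ has an iterate $L^Nf$ which vanishes off $Y$. By \eqref{inv} it follows that $m \geq cm'$ on all of $X$. Thus every $\phi$-conformal measure dominates a positive multiple of $m'$.

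Let $c_0$ be the largest number with $m \geq c_0m'$. The functional $f \mapsto \int f\,dm - c_0\int f\,dm'$ on $C_c(X)$ is positive and $L$-invariant. If it were non-zero it would define a $\phi$-conformal measure, and so dominate a positive multiple of $m'$, against the choice of $c_0$. Hence $m = c_0m'$.
\end{proof}

When $G$ is infinite and strongly connected, part 3) applied to the potential $t - \phi$ shows that the dual of $L_{\phi}$ has a non-zero regular eigenmeasure with eigenvalue $e^t$ exactly when $t \geq \mathbb P(\phi)$. This is Theorem 4.8 in \cite{Th2}.

\section{Dissipativity}

We return to a general system $(X,\sigma)$. A Borel set $A$ is \emph{wandering} if $A \cap \sigma^{-n}(A) = \emptyset$ for all $n \geq 1$, and a conformal measure is \emph{dissipative} if countably many wandering sets cover $X$ up to a null set. For completeness we include Proposition 5.3 of \cite{Th2}, with a condensed form of the argument given there.

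\begin{prop} If $(X,\sigma)$ is cofinal and $\mathbb P(-\phi) < 0$, every $\phi$-conformal measure $m$ is dissipative.
\end{prop}
\begin{proof} Let $K$ be compact and choose $f \in C_c(X)^+$ with $f \geq 1_K$. The sum $S = \sum_{n \geq 0}L^nf$ is finite everywhere, so $K$ is the union of the sets $A = K \cap \{S \leq R\}$, $R \in \mathbb N$. Since $L^n\left(f \cdot (1_A\circ\sigma^n)\right) = 1_A L^nf$, Lemma \ref{dual} gives
$$
\int_A \sum_{n \geq 0} 1_A\circ\sigma^n \, dm \ \leq \ \sum_{n \geq 0}\int_X f\cdot(1_A\circ\sigma^n)\,dm \ = \ \int_A S\,dm \ < \ \infty .
$$
So almost every point of $A$ visits $A$ only finitely often. For each $k$, the points of $A$ with exactly $k$ visits form a wandering set. Since $X$ is a countable union of compact sets, $m$ is dissipative.
\end{proof}

\begin{thebibliography}{AHPTZ}

\bibitem[AHPTZ]{AHPTZ} M. Alhalimi, T. Hutchcroft, M. Pan, O. Tamuz and T. Zheng, \emph{Infinite stationary measures of co-compact group actions}, arXiv:2410.23600.

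\bibitem[BNV]{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994), 47--92.

\bibitem[Cy]{Cy} V. T. Cyr, \emph{Transient Markov shifts}, PhD thesis, Pennsylvania State University, 2010.

\bibitem[DU]{DU} M. Denker and M. Urba\'nski, \emph{On the existence of conformal measures}, Trans. Amer. Math. Soc. \textbf{328} (1991), 563--587.

\bibitem[Di]{Di} J. Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 213--227.

\bibitem[Mo1]{Mo1} N. Monod, \emph{Fixed points in convex cones}, arXiv:1701.05537.

\bibitem[Mo2]{Mo2} N. Monod, \emph{Eigenfunctionals for positive operators}, arXiv:2512.10646.

\bibitem[P]{P} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

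\bibitem[Ro]{Ro} J. M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. \textbf{193} (1974), 33--53.

\bibitem[Sh]{Sh} O. Shwartz, \emph{Thermodynamic formalism for transient potential functions}, arXiv:1711.03627.

\bibitem[Th1]{Th1} K. Thomsen, \emph{KMS weights on groupoid and graph $C^*$-algebras}, arXiv:1306.5118.

\bibitem[Th2]{Th2} K. Thomsen, \emph{Dissipative conformal measures on locally compact spaces}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 649--670. Statement numbers refer to arXiv:1312.5969.

\end{thebibliography}

\end{document}
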